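# The double bubble theorem for immiscible fluids in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard double bubble is the unique least-energy configuration of two immiscible fluids in $\mathbb H^n$, $n\ge3$, for all volumes and all surface tensions satisfying the strict triangle inequalities.

## 1. Introduction

Two immiscible fluids suspended in a third have three kinds of interface, each with its own surface tension. Their energy is the total area weighted by these tensions. When the tensions are equal, minimizing the energy is the double bubble problem, solved in $\mathbb R^3$ by Hutchings, Morgan, Ritoré and Ros [HMRR]. Their paper asks what happens in hyperbolic space and what happens for unequal tensions. Each question has since been answered separately. Here we answer the two together.

**Theorem** (see 7.2). *Let $n\ge3$, and let the tensions $\sigma_{01},\sigma_{02},\sigma_{12}>0$ satisfy the strict triangle inequalities. For all volumes $v_1,v_2>0$, the unique cluster of least energy in $\mathbb H^n$ is the standard double bubble. It consists of three totally umbilic caps meeting along a round $(n-2)$-sphere at the angles at which the tensions balance.*

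**Previous results.** For equal tensions, the theorem of [HMRR] was preceded by the equal-volume case [HS] and was extended to $\mathbb R^n$ by Reichardt [R]. Tensions close to one and comparable volumes are treated in [HMRR, §7.1]. Lawlor [La] settled all tensions and volumes in $\mathbb R^n$. Following Milman and Neeman [MN], recent preprints prove Sullivan's multi-bubble conjecture in $\mathbb R^n$ and $\mathbb S^n$ [W3], [LWXZ].

The hyperbolic results known to us all concern equal tensions. Cotton and Freeman [CF] treated $\mathbb H^2$ and equal volumes in $\mathbb H^3$, and Corneli et al. [C] treated nearly equal volumes in $\mathbb H^3$. Milman and Xu [MX] proved that standard bubbles are stable. Wang proved the double bubble conjecture in $\mathbb H^n$ for $n\ge3$ [W1] and the triple bubble conjecture in $\mathbb H^2$ [W2]. The theorem of [W1] on double bubbles is the closest to ours, and is its equal-tension case.

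**Our proof.** A minimizer may be taken to be a cluster of revolution. Each of its generating arcs carries a constant force, and these forces are the differences of a potential $p$ on the faces of the planar picture. The second variation along a conformal field perpendicular to the axis is a sum of the potentials with positive coefficients. Hence all forces vanish once we know that $p\le0$.

This reduction is due to Wang [W1], who obtains the sign by a minimum-radius argument. For unequal tensions a fluid may end in thin wedges, and the point of a face nearest the axis no longer determines the sign. We use a global argument in three steps.

1. Each point of an arc determines a vector $c$ in a Lorentzian plane. This is the hyperbolic version of the point where the normal line meets the axis, used in [HMRR]. The vector $c$ turns in the direction of the force, and makes one full backward turn around each face that misses the axis.
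2. Suppose a face has positive potential, and a branch of bubbles with nonpositive potentials is attached to it. An exact identity shows that $c$ turns forward across the branch, unless the branch hangs beneath the face.
3. A hanging branch is unstable. We see this by cutting off the conformal variation at two points, in the spirit of the nodal domain argument of [HMRR].

It follows that the boundary of a face of positive potential cannot close up. No bound on the number of components is needed. To control the pressures we minimize over the volumes as well as over the clusters, an idea related to Lawlor's unification [La].

**Open questions.** The main open problem in this direction is the multi-bubble conjecture in $\mathbb H^n$ for $3\le k\le n+1$ bubbles. We do not prove it. Our method does not reach it, because the standard $k$-bubbles are then not clusters of revolution about a line. We also leave aside unequal tensions in $\mathbb H^2$.

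**Contents.** Section 2 describes the standard double bubbles, and Section 3 gives the variation formulae. Section 4 establishes the existence and structure of minimizers. Section 5 studies their generating curves, and Section 6 contains the instability argument. Section 7 completes the proof.

## 2. Double bubbles

Put $m=n-1$, and regard $\mathbb H^n$ as the future unit hyperboloid in $\mathbb R^{n,1}$. A *cluster* $R$ is a partition $(R_0,R_1,R_2)$ of $\mathbb H^n$ in which $R_1,R_2$ have finite perimeter and finite positive volumes $v=(v_1,v_2)$. We call $R_0$ the *exterior*, and write $\Sigma_{ij}=\partial^*R_i\cap\partial^*R_j$.

The strict triangle inequalities say that $\sigma_{ij}=\varepsilon_i+\varepsilon_j$ with all $\varepsilon_i>0$. Thus the energy is
$$E(R)=\sum_{i<j}\sigma_{ij}\,\mathcal H^m(\Sigma_{ij})=\sum_i\varepsilon_i\operatorname{Per}(R_i).$$
In particular it is lower semicontinuous.

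Let $A(u)$ be the area of the sphere enclosing volume $u$. If $r$ is its radius, then $A'(u)=m\coth r$. So $A(u)-mu$ is positive and increasing, and it tends to infinity because $n\ge3$. Put $\Lambda(v)=m(\sigma_{01}v_1+\sigma_{02}v_2)$. The isoperimetric inequality, applied to $R_1$, $R_2$ and $R_1\cup R_2$, gives
$$E(R)\ge\sigma_{0i}A(v_i)\quad(i=1,2),\qquad E(R)-\Lambda(v)\ge\varepsilon_0\big[A(v_1+v_2)-m(v_1+v_2)\big].\tag{2.1}$$

Fix a point $x_*$ and unit tangent vectors $\nu_1,\nu_2$ there with $|\sigma_{01}\nu_1-\sigma_{02}\nu_2|=\sigma_{12}$. They are linearly independent. Given *pressures* $\kappa_1>\sigma_{01}$ and $\kappa_2>\sigma_{02}$, put
$$\kappa_0=0,\quad c_0=0,\qquad c_i=\kappa_ix_*-\sigma_{0i}\nu_i,\qquad \ell_i(x)=-\langle c_i,x\rangle-\kappa_i .$$
The *standard double bubble* with these pressures has regions $R_i=\{\ell_i<\ell_j\text{ for all }j\ne i\}$. We have
$$\langle c_i-c_j,c_i-c_j\rangle=\sigma_{ij}^2-(\kappa_i-\kappa_j)^2,\tag{2.2}$$
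and these relations determine the future-directed pair $c_1,c_2$ up to isometry.

On $\Sigma_{ij}$ the function $\ell_i-\ell_j$ has gradient of length $\sigma_{ij}$, and its Hessian is $\kappa_i-\kappa_j$ times the metric. So $\Sigma_{ij}$ is totally umbilic with principal curvatures $(\kappa_i-\kappa_j)/\sigma_{ij}$, and the tensions balance where the caps meet. The set $B_i=\{\ell_i<0\}$ is a ball of radius $r_i$, where $\coth r_i=\kappa_i/\sigma_{0i}$. For $\{i,j\}=\{1,2\}$ we have $B_i\setminus B_j\subset R_i\subset B_i$.

**Proposition 2.1.** *There is exactly one standard double bubble with given positive volumes, up to isometry. Its energy $I(v)$ is smooth and strictly concave, and*
$$\nabla I=m\kappa,\qquad I(v)\le\sigma_{01}A(v_1)+\sigma_{02}A(v_2).$$

*Proof.* We differentiate the volumes as in the spherical case [MN], [LWXZ]. Let $\zeta$ be the orthogonal projection of $x_*$ to the Lorentzian plane spanned by $c_1,c_2$. Then $\langle c_i,\zeta\rangle=-\kappa_i$. Since $x_*$ is not in this plane, $\langle\zeta,\zeta\rangle<-1$, and so $-\langle\zeta,x\rangle>1$ on $\mathbb H^n$.

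A change $\dot\kappa$ of the pressures is realized by $\dot c_i=\dot\kappa_i\zeta$, since this preserves (2.2) to first order. Hence
$$\dot v_i=-\sum_{j\ne i}b_{ij}(\dot\kappa_i-\dot\kappa_j),\qquad b_{ij}=\frac1{\sigma_{ij}}\int_{\Sigma_{ij}}\big(-\langle\zeta,x\rangle-1\big)>0 .$$
Thus $\partial v/\partial\kappa$ is negative definite.

If $\kappa_i\to\infty$, then $v_i\to0$. Suppose $\kappa_i\to\sigma_{0i}$. Then $B_i$ tends to a horoball. Along a subsequence the other ball tends to a point, a ball, or a horoball with a different center, so $v_i\to\infty$. Therefore $\kappa\mapsto v$ is a proper local diffeomorphism to the open quadrant, and hence a diffeomorphism. The first variation formula (3.1) gives $\nabla I=m\kappa$, so $I$ is strictly concave.

Since $v_i\le|B_i|$, we have $\partial_iI\le\sigma_{0i}A'(v_i)$. Integrate this along the segment from $v(s\kappa)$ to $v$. As $s\to\infty$, the volumes and the energy of the bubble with pressures $s\kappa$ tend to zero, and the last inequality follows. ∎

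For fixed pressures put
$$W=I(v(\kappa))-m\kappa\cdot v(\kappa),\qquad W_i=\sigma_{0i}A(|B_i|)-m\kappa_i|B_i|.$$

**Lemma 2.2.** *We have $I(v)\le W+m\kappa\cdot v$ for all $v$, and $W>W_i$ for $i=1,2$.*

*Proof.* The strictly concave function $I(v)-m\kappa\cdot v$ has its maximum $W$ at $v(\kappa)$. It decreases strictly along the segment from $v(\kappa)$ to $(|B_1|,0)$. By (2.1), its limit at the end of this segment is at least $W_1$. The same argument applies to $W_2$. ∎

## 3. Variation formulae

In this section the interfaces are compact smooth hypersurfaces, meeting transversally in threes along a smooth manifold $C$. Let $\nu_{ij}$ be the unit normal from $R_i$ into $R_j$, $H_{ij}$ its divergence, and $\eta_{ij}$ the outer conormal along $C$. For a deformation with velocity $X$ and normal components $f_{ij}=\langle X,\nu_{ij}\rangle$,
$$\frac d{dt}\big(E-m\kappa\cdot v\big)=\sum_{i<j}\int_{\Sigma_{ij}}\big(\sigma_{ij}H_{ij}-m(\kappa_i-\kappa_j)\big)f_{ij}+\int_C\Big\langle X,\sum_{i<j}\sigma_{ij}\eta_{ij}\Big\rangle.\tag{3.1}$$
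The cluster is an *equilibrium with pressures $\kappa$* if this always vanishes. Equivalently,
$$\sigma_{ij}H_{ij}=m(\kappa_i-\kappa_j),\qquad \sigma_{01}\nu_{01}+\sigma_{12}\nu_{12}+\sigma_{20}\nu_{20}=0\ \text{ on }C.\tag{3.2}$$
Each fluid then occupies an angle in $(0,\pi)$ along $C$.

Lipschitz functions $f_{ij}=-f_{ji}$ on the interfaces are *admissible* if $\sigma_{01}f_{01}+\sigma_{12}f_{12}+\sigma_{20}f_{20}=0$ on $C$. The smooth admissible functions are exactly the normal components of deformations. Let $L=\Delta+|\mathrm{II}|^2-m$ be the Jacobi operator.

**Proposition 3.1.** *At an equilibrium, the second variation of $E-m\kappa\cdot v$ is the quadratic form associated with*
$$Q(f,g)=\sum_{i<j}\sigma_{ij}\int_{\Sigma_{ij}}\big(\langle\nabla f,\nabla g\rangle-(|\mathrm{II}|^2-m)fg\big)+\int_Cq(f,g),$$
*where $q$ is bilinear in the boundary values of $f$ and $g$. If $f$ is the normal component of a conformal vector field, then for every admissible $g$,*
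$$Q(f,g)=-\sum_{i<j}\sigma_{ij}\int_{\Sigma_{ij}}g\,Lf .\tag{3.3}$$

*Proof.* This is the computation of [HMRR, §3], with the tensions inserted as in [DG]. Take deformations with velocities $X,Y$ and normal components $f,g$. Write (3.1) for $Y$ and differentiate along $X$. The mean curvature changes at the rate $-Lf$, so the mixed second derivative is
$$-\sum\sigma_{ij}\int g\,Lf+\int_C\Big\langle Y,D_X\sum\sigma_{ij}\eta_{ij}\Big\rangle .$$
The components of $X$ and $Y$ tangent to $C$ do not contribute, because $\sum\sigma_{ij}\eta_{ij}=0$. Their remaining components along $C$ are linear in $f$ and $g$. The normal component of $D_X\eta_{ij}$ is $\partial f_{ij}/\partial\eta_{ij}$ plus a term of order zero. Integration by parts now gives the stated form.

A conformal flow preserves angles, so it keeps $\sum\sigma_{ij}\eta_{ij}$ equal to zero. This proves (3.3) for smooth $g$, and hence for all admissible $g$ by approximation in $H^1$. ∎

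We call an equilibrium *stable* if $Q(f,f)\ge0$ for every admissible $f$ that has integral zero on each interface. Suppose such a smooth cluster minimizes $E-\Phi(v)$, where $\Phi$ is smooth. Then it is a stable equilibrium with $m\kappa=\nabla\Phi(v)$. The Hessian of $\Phi$ does not enter, since these variations preserve the volumes to first order.

## 4. Energy-minimizing double bubbles

A *comparison function* is a smooth function $\Phi$ on the open quadrant such that
$$\Phi\le I,\qquad \partial_i\Phi>m\sigma_{0i}\quad(i=1,2).$$
The function $I$ is one example. A *minimizer* will mean a cluster that minimizes $E-\Phi(v)$ among all clusters, for some comparison function $\Phi$.

Since $\Phi$ is locally Lipschitz, a minimizer satisfies
$$E(R)\le E(R')+K\sum_i|R_i\triangle R_i'|\tag{4.1}$$
whenever $R'$ differs from $R$ only in a ball of radius at most $r_0$. Here $K$ and $r_0$ depend on $R$. The next lemma is the infiltration lemma of White [Wh] and Leonardi [Le].

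**Lemma 4.1.** *Assume (4.1). There is $\delta>0$ such that, for small $r$, a fluid of volume at most $\delta r^n$ in a ball $B_r(x)$ is absent from $B_{r/2}(x)$.*

*Proof.* Let $\mu(s)=|R_i\cap B_s(x)|$. Let $a,b$ be the areas of $\Sigma_{ij},\Sigma_{il}$ in $B_s(x)$. Give $R_i\cap B_s(x)$ to fluid $j$ or to fluid $l$, whichever is cheaper. This replaces $\sigma_{ij}a+\sigma_{il}b$ by $\sigma_{jl}\min(a,b)\le\varepsilon_ja+\varepsilon_lb$. It therefore saves at least $\varepsilon_i(a+b)$, at a cost of at most a constant times $\mu'(s)$ on the sphere.

By (4.1) and the isoperimetric inequality, $\mu^{m/n}$ is bounded by a constant times $\mu'+\mu$. For small $\mu$ the last term can be absorbed. If $\mu(r/2)>0$, integration shows that $\mu(r)$ is at least a fixed multiple of $r^n$. ∎

In particular, $R_1$ and $R_2$ are bounded.

We use two standard consequences of (4.1); see [Le] and [Ma, Chapters 21, 26, 28]. First, blow-ups at any point subconverge to energy-minimizing cones. Second, if such a cone is a hyperplane separating two fluids, then the interface is smooth near the point. Indeed, by Lemma 4.1 only those two fluids are present there, so the regularity theorem for almost-minimizers of perimeter applies. This covers almost every point of the interfaces.

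**Lemma 4.2.** *If some cluster has $E<I(v)$, then there is a minimizer with $E<\Phi(v)$.*

*Proof.* For $M>0$ put
$$\Phi=\Lambda+M\tanh\big((I-\Lambda)/M\big).$$
By (2.1) and Proposition 2.1, $I-\Lambda$ is positive and has positive partial derivatives. So $\Phi$ is a comparison function, and $\inf(E-\Phi)<0$ if $M$ is large.

Take a minimizing sequence. Since $\Phi\le\Lambda+M$, its volumes and energies are bounded, by (2.1). We also have $E-\Phi\ge-\sigma_{0i}A(v_i)$ for $i=1,2$, so its volumes stay away from zero. Let $v$ be their limit along a subsequence.

A set of bounded perimeter and definite volume has a definite volume in some unit ball. Hence concentration compactness applies, as in [NPST]. It gives countably many partitions $R^a$, each a local limit of isometric images of the sequence, with
$$\sum_a v(R^a)=v,\qquad \sum_aE(R^a)-\Phi(v)\le\inf(E-\Phi).$$
Any such family can be approximated by a single cluster, by truncating its members and placing them far apart. So our family is minimizing among families. Each $R^a$ therefore satisfies (4.1), with constants independent of $a$. By Lemma 4.1, only finitely many of them contain fluid 1 or 2, and each is bounded. Placed disjointly, they form the required minimizer. ∎

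The following symmetry argument is White's; see [Hu], [CF].

**Lemma 4.3.** *Let $R$ be a minimizer.*

(a) *If a hyperplane $P$ bisects $R_1$ and $R_2$, then the two clusters $R^\pm$ obtained by reflecting the halves of $R$ are minimizers. The interfaces of $R$ have no area in $P$.*

(b) *Given $j\le n-2$ mutually orthogonal hyperplanes, there is a bisecting hyperplane orthogonal to all of them.*

(c) *If $R$ is symmetric in $n-1$ mutually orthogonal hyperplanes, then it is a cluster of revolution about their common line.*

*Proof.* (a) The clusters $R^\pm$ have the same volumes as $R$. Their average energy is $E(R)$ minus the energy of $R$ in $P$.

(b) Consider the nonzero vectors $e\in\mathbb R^{n,1}$ orthogonal to the $j$ given normals. They lie in a space of dimension at least three. The map
$$e\mapsto\big(|R_i\cap\{\langle e,x\rangle>0\}|-v_i/2\big)_{i=1,2}$$
is continuous and odd, so it has a zero by the Borsuk–Ulam theorem. This zero must be spacelike.

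(c) Every hyperplane $P$ containing the line bisects both regions. Let $x\in P$ be a smooth point of an interface. If the interface were oblique to $P$ at $x$, then $R^+$ would have a wedge as tangent cone, and a wedge is not minimizing. If it were tangent to $P$, then one of $R^\pm$ would contradict Lemma 4.1. So the interface is orthogonal to $P$. The rotation fields about the line are therefore tangent to the interfaces almost everywhere, and they preserve the regions. ∎

A cluster of revolution is described by a partition of a half-plane $\Pi$ bounded by the axis. The components of the regions in $\Pi$ are its *faces*. An interface arc is *outer* if it borders the exterior, and *inner* otherwise.

**Proposition 4.4.** *Let $R$ be a minimizer of revolution.*

(a) *Its interfaces are generated by finitely many smooth arcs. These meet the axis orthogonally, and meet each other in threes at junctions off the axis. All three fluids are present at each junction. The cluster is a stable equilibrium with $\kappa_i>\sigma_{0i}$.*

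(b) *The exterior is a single face. The bounded faces fill finitely many disjoint closed discs, each of which meets the axis in a segment or not at all.*

(c) *Each inner arc joins two junctions, or joins a junction to the axis.*

*Proof.* (a) At a point of the axis a tangent cone is a cone of revolution, and its interfaces have zero mean curvature. Since $m\ge2$, the only possible interface is the hyperplane orthogonal to the axis.

Off the axis, a tangent cone is the product of $\mathbb R^{n-2}$ with a partition of the plane into sectors (compare [Mo]). Suppose fluid $i$ occupies two or more sectors. Then some gap between consecutive ones has angle less than $\pi$. Cut off the tip of this gap by a chord and give the resulting triangle to fluid $i$. By the triangle inequality, this decreases the perimeter of every fluid involved. So a minimizing cone is a line, or a balanced triple of rays separating three different fluids.

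In the latter case the cluster is close to such a triple in every small annulus about the point. Hence it consists there of exactly three smooth arcs. They have bounded curvature by (3.2), so they extend smoothly to the junction. Compactness gives finiteness. The last assertion of (a) follows from Section 3 and the definition of a comparison function.

(b) A bounded component of the exterior could be given to fluid 1 or 2 with a saving of energy, as in Lemma 4.1. This would also increase $\Phi$, so there is no such component. The outer arcs join up into disjoint simple curves, each closed or with both ends on the axis. Since the exterior is connected, these curves bound disjoint discs.

(c) Otherwise some inner arc is closed or has both ends on the axis. Choose one that encloses no other, and translate it along the axis until it first touches the rest of the interface. The volumes are unchanged and the energy does not increase. We obtain a minimizer of revolution that violates (a). ∎

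The inner arcs are thus disjoint chords of the discs, and this has three consequences.

- The faces of each disc form a tree under adjacency.
- The faces that meet the axis, if there are any, form a connected subtree.
- A bounded face that misses the axis is bounded by a Jordan curve. This curve is a single outer arc, or else consists alternately of outer and inner arcs.

## 5. Delaunay curves and their forces

In this section and the next, $R$ is a cluster of revolution with properties (a)–(c) of Proposition 4.4.

Let the axis lie in the plane $\mathbb R^{1,1}$, and let $N$ be a unit vector orthogonal to this plane. Put $a(t)=(\cosh t,\sinh t)\in\mathbb R^{1,1}$. The points of $\Pi$ are
$$x=\cosh r\;a(t)+\sinh r\;N,\qquad r\ge0.$$
We draw $t$ increasing to the right and $r$ increasing upward. Put
$$y=\sinh r,\qquad \xi=x/y-N=\coth r\;a(t)\in\mathbb R^{1,1}.$$

Let $\kappa_\alpha$ be the pressure of the fluid in a face $\alpha$. Consider an arc of tension $\sigma$, with unit normal $\nu$ pointing from $\alpha$ into a face $\beta$. Define
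$$k_{\alpha\beta}=\frac{\sigma\langle\nu,N\rangle}{y},\qquad c_{\alpha\beta}=k_{\alpha\beta}\,x-\sigma\nu.\tag{5.1}$$
Then $c_{\alpha\beta}$ is a nonzero vector of $\mathbb R^{1,1}$, and $\langle c_{\alpha\beta},x\rangle=-k_{\alpha\beta}$. When $\beta$ is the exterior we write simply $k_\alpha$ and $c_\alpha$. At a junction of $\alpha$, $\beta$ and the exterior, (3.2) gives
$$k_{\alpha\beta}=k_\alpha-k_\beta,\qquad c_{\alpha\beta}=c_\alpha-c_\beta.\tag{5.2}$$

**Lemma 5.1.** *There are numbers $p_\alpha$, vanishing for the exterior and for every face that meets the axis, such that along each arc*
$$k_{\alpha\beta}=\kappa_\alpha-\kappa_\beta+(p_\alpha-p_\beta)\,y^{-m},\qquad dc_{\alpha\beta}=m\,(p_\alpha-p_\beta)\,y^{1-m}\,d\xi .\tag{5.3}$$

We call $p_\alpha$ the *potential* of $\alpha$, and $F=p_\alpha-p_\beta$ the *force* of the arc.

*Proof.* Use arc length, so that $x'=\tau$ is the unit tangent and $\nu'=h\tau$. The other principal curvatures equal $k/\sigma$. Writing $\kappa=\kappa_\alpha-\kappa_\beta$, we get from (3.2)
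$$\sigma h+(m-1)k=m\kappa .$$
Hence $k'=(\sigma h-k)y'/y=-m(k-\kappa)y'/y$, and $F=y^m(k-\kappa)$ is constant. Moreover,
$$c'=k'x+(k-\sigma h)\tau=mFy^{1-m}(x/y)'.$$

By (5.2), the forces sum to zero around each junction. Since $\Pi$ is simply connected, they are the differences of a function on the faces, which we normalize to vanish on the exterior. An arc that reaches the axis has bounded $k$, so its force is zero. Walking along the axis, we see that $p=0$ on every face that meets it. ∎

Let $\arg$ denote the usual polar angle in the coordinates of $\mathbb R^{1,1}$. The future timelike vectors are those with $|\arg|<\pi/4$.

**Lemma 5.2.** *Let $\alpha$ be a bounded face that misses the axis. Traverse $\partial\alpha$ clockwise, and form $c$ with the outer normal of $\alpha$.*

(a) *On each arc, the derivative of $\arg c$ has the sign of the force.*

(b) *At each corner, $\arg c$ drops by an angle in $(0,\pi)$.*

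(c) *The total change of $\arg c$, including the corners, is $-2\pi$.*

*Proof.* Let $\chi$ be the clockwise angle from the upward direction to $\nu$. From (5.1),
$$c=\sigma\Big(\frac{\cos\chi}{y}\,a(t)-\sin\chi\;a'(t)\Big),\qquad \xi'=\frac{\sin\chi}{y^2}\,a(t)+\frac{\cos\chi}{y}\,a'(t).\tag{5.4}$$
Since $\det(a,a')=1$, we get $\det(c,\xi')=\sigma/y^2>0$. Together with (5.3) this proves (a).

At each point off the axis, $\sigma\nu\mapsto c$ is a linear isomorphism. It depends continuously on the point, and $\arg c$ decreases as $\chi$ increases. At a corner $\chi$ increases by an angle in $(0,\pi)$, and around the whole boundary it increases by $2\pi$. This proves (b) and (c). ∎

**Lemma 5.3.** *Every face of a fluid of greatest pressure has $p\le0$.*

*Proof.* Let $\kappa_1$ be the greatest pressure. Choose a line $t=\text{const}$ through the given face that avoids the junctions and is transversal to the arcs. Move up this line from the axis, and consider
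$$p+(\kappa-\kappa_1)y^m,$$
where $p$ and $\kappa$ belong to the current face. This quantity starts at zero and does not increase within a face. By (5.3), at each crossing it drops by $y^mk$, where $k$ is formed with the upward normal and so is positive. In a face of fluid 1 the quantity equals $p$. ∎

Let $e$ be an inner arc between faces $\alpha$ and $\beta$, with both ends at junctions. The *branch* $T$ attached to $\alpha$ along $e$ is the set of faces of the tree that lie on the side of $\beta$. Suppose that $\alpha$ and the faces of $T$ miss the axis. Orient $e$ clockwise on $\partial\alpha$, from $P$ to $P'$. For a path $\gamma$ put
$$J(\gamma)=m\int_\gamma y^{1-m}\,d\xi\in\mathbb R^{1,1}.$$

**Lemma 5.4.** *With all boundaries oriented clockwise, put $D=\sum_{\omega\in T}p_\omega J(\partial\omega)$. Then*
$$c_\alpha(P')-c_\alpha(P)=p_\alpha J(e)+D,\qquad c_\beta(P')-c_\beta(P)=p_\beta J(e)+D.\tag{5.5}$$
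*If $p\le0$ on $T$, then the null components $D_\pm=D_0\pm D_1$ satisfy $D_+\ge0\ge D_-$.*

*Proof.* By (5.2) and (5.3), the two identities are equivalent. We prove the second by induction on the size of $T$.

Go clockwise along $\partial\beta\setminus e$, which leads from $P$ to $P'$. Along each outer arc, $c_\beta$ changes by $p_\beta J$ of that arc. Across each inner arc it changes by $p_\beta J$ of that arc plus the vector $D$ of the smaller branch attached there. Since $J(\partial\beta\setminus e)=J(\partial\beta)+J(e)$, the identity follows.

The null components of $\xi$ are $\xi_\pm=e^{\pm t}\coth r$. By Stokes' theorem,
$$J(\partial\omega)_\pm=\pm m\int_\omega\frac{d(y^{1-m})}{dr}\,\xi_\pm\,dt\,dr .$$
So $J(\partial\omega)_+<0<J(\partial\omega)_-$, which proves the last assertion. ∎

## 6. Separation and instability

For $\theta\in\mathbb R^{1,1}$ consider the vector field on $\Pi$
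$$V=\nabla y+\langle x,\theta\rangle N-y\,\theta .$$
Its last two terms form a Killing field. Hence, using (5.1),
$$\operatorname{div}V=2y,\qquad \sigma\langle V,\nu\rangle=y\,\big(k+\langle c,\theta\rangle\big).\tag{6.1}$$

**Lemma 6.1.** *Let $S$ be a set of arcs with the following property: at each junction, either all three arcs belong to $S$, or $\langle V,\nu\rangle$ vanishes there on those that do. Then*
$$\sum_{\text{arcs in }S}F\int\langle V,\nu\rangle\,ds\ \ge\ 0 .$$

*Proof.* Fix a unit vector $N_1$ orthogonal to $\mathbb R^{1,1}$. On $\mathbb H^n$ write $\langle x,N_1\rangle=y\,u$, so that $u$ is a coordinate function on the sphere $\mathbb S^{m-1}$ of directions about the axis. The field
$$X=\nabla\langle x,N_1\rangle+\langle x,\theta\rangle N_1-\langle x,N_1\rangle\theta$$
is conformal, and its normal component is $f=u\,\langle V,\nu\rangle$.

The Killing part of $X$ contributes nothing to $Lf$. On a hypersurface of constant mean curvature, $\Delta\nu=-|\mathrm{II}|^2\nu+Hx$. Therefore, by (3.2) and (5.3),
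$$Lf=H\langle x,N_1\rangle-m\langle\nu,N_1\rangle=-\frac m\sigma\,F\,y^{1-m}u .$$

Let $g$ equal $f$ on the hypersurfaces generated by $S$, and zero elsewhere. By hypothesis $g$ is admissible, and $Q(g,g)=Q(f,g)$. The factor $u$ makes the integral of $g$ over each interface vanish. The area element is $y^{m-1}\,ds$ times that of $\mathbb S^{m-1}$. So stability and (3.3) give
$$0\le Q(g,g)=m\Big(\int_{\mathbb S^{m-1}}u^2\Big)\sum_{\text{arcs in }S}F\int\langle V,\nu\rangle\,ds .\qquad∎$$

The next proposition is the main step. For an inner arc $e$ of $\partial\alpha$, let $\Delta_e$ be the clockwise change of $\arg c$ along $e$, including the drops at its two corners.

**Proposition 6.2.** *Suppose $p_\alpha>0$. Let $T$ be a branch attached to $\alpha$ along $e$, whose faces miss the axis and have $p\le0$. Then $\Delta_e>0$.*

*Proof.* We keep the notation of Lemma 5.4.

*Step 1. A combination without force.* Put $\lambda=p_\alpha/(p_\alpha-p_\beta)\in(0,1]$, so that $(1-\lambda)p_\alpha+\lambda p_\beta=0$. At $P$ and at $P'$ define
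$$z=(1-\lambda)c_\alpha+\lambda c_\beta=c_\alpha+\lambda c_{\beta\alpha}.$$
Let $\sigma_\alpha,\sigma_\beta$ be the tensions of the outer arcs of $\alpha$ and $\beta$. By (5.1) and (5.3),
$$z=\big((1-\lambda)\kappa_\alpha+\lambda\kappa_\beta\big)\,x-w,$$
where $w$ is a tangent vector of length at most $(1-\lambda)\sigma_\alpha+\lambda\sigma_\beta$. Since $\kappa_\alpha>\sigma_\alpha$ and $\kappa_\beta>\sigma_\beta$, the vector $z$ is future timelike. So is $c_\alpha$, because $k_\alpha>\kappa_\alpha>\sigma_\alpha$. We take their arguments in $(-\pi/4,\pi/4)$.

By (5.5), $z(P')-z(P)=D$. Since $D_+\ge0\ge D_-$, it follows that
$$\arg z(P)\le\arg z(P').\tag{6.2}$$

*Step 2. The two possible positions of the branch.* Let $\gamma,\gamma'\in(0,\pi)$ be the drops of $\arg c$ at the corners $P,P'$. Then $c_{\beta\alpha}=-c_{\alpha\beta}$ has the arguments
$$\vartheta=\arg c_\alpha(P)+\pi-\gamma\ \text{ at }P,\qquad \vartheta'=\arg c_\alpha(P')-\pi+\gamma'\ \text{ at }P'.$$
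As $s$ increases from zero, $c_\alpha+s\,c_{\beta\alpha}$ turns monotonically from $c_\alpha$ toward $c_{\beta\alpha}$. Taking $s=\lambda$ and $s=1$, we obtain
$$\arg c_\alpha(P)<\arg z(P)\le\arg c_\beta(P)<\vartheta,\qquad \vartheta'<\arg c_\beta(P')\le\arg z(P')<\arg c_\alpha(P').\tag{6.3}$$
By (6.2) and (6.3), the number $d=\arg c_\alpha(P')-\arg c_\alpha(P)$ lies in $(0,\pi/2)$.

The force $p_\alpha-p_\beta$ of $e$ is positive. So along $e$ the argument of $c_{\beta\alpha}$ increases by some $\Omega>0$. Write $\vartheta+\Omega=\vartheta'+2\pi l$ with $l\in\mathbb Z$. Then
$$\Delta_e=\Omega-\gamma-\gamma'=d+2\pi(l-1).$$
Since $\Delta_e>-2\pi$, we have $l\ge0$. If $l\ge1$, then $\Delta_e>0$ as claimed. It remains to exclude $l=0$, the case of a branch hanging beneath $\alpha$.

*Step 3. The arc $e$ of a hanging branch.* Suppose $l=0$. By (6.3), at every point $x$ of $e$,
$$\arg z(P)\le\arg c_\beta(P)<\arg c_{\beta\alpha}(x)<\arg c_\beta(P')\le\arg z(P').\tag{6.4}$$
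All these vectors are future timelike. In particular $D\ne0$, so some face of $T$ has $p<0$. Also, $c_\beta(P)$ and $c_\beta(P')$ are linearly independent, and
$$c_{\beta\alpha}(x)=b\,c_\beta(P)+b'\,c_\beta(P'),\qquad b=b(x)>0,\quad b'=b'(x)>0 .$$

Define
$$\ell(x)=-\langle c_\beta(P),x\rangle-k_\beta(P),\qquad \ell'(x)=-\langle c_\beta(P'),x\rangle-k_\beta(P').$$
We claim that $\ell<0$ on $e\setminus\{P\}$.

The curve $\{\ell=0\}$ is tangent at $P$ to the outer arc of $\beta$, and $\nabla\ell$ points out of $\beta$ there. The angle of $\beta$ at $P$ is less than $\pi$, so $\ell$ has negative derivative along $e$ at $P$.

At any zero of $\ell$, the linear isomorphism $\sigma\nu\mapsto c$ of (5.1) sends $\nabla\ell$ to $c_\beta(P)$. Thus at a zero $x\in e$, the sign of the derivative of $\ell$ along $e$ is determined by the sign of $\det\big(c_\beta(P),c_{\beta\alpha}(x)\big)$. By (6.4) this sign is the same as at $P$. So $\ell$ has negative derivative at each of its zeros on $e$, and it cannot return to zero. This proves the claim. Starting from $P'$, we find in the same way that $\ell'<0$ on $e\setminus\{P'\}$.

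*Step 4. A hanging branch is unstable.* Choose $\theta\in\mathbb R^{1,1}$ so that $k_\beta+\langle c_\beta,\theta\rangle$ vanishes at both $P$ and $P'$. Since $k_{\beta\alpha}=-\langle c_{\beta\alpha},x\rangle$, along $e$ we have
$$k_{\beta\alpha}+\langle c_{\beta\alpha},\theta\rangle=b\,\ell(x)+b'\,\ell'(x)<0 .$$
By (6.1), $\langle V,\nu\rangle<0$ on $e$, where $\nu$ points out of $\beta$.

Let $S$ consist of all arcs of the faces of $T$ except $e$. At $P$ and at $P'$ the only arc of $S$ is an outer arc of $\beta$, and $\langle V,\nu\rangle$ vanishes there. At every other junction, either all three arcs or none belong to $S$. So Lemma 6.1 applies. Collecting its terms face by face and using the divergence theorem, we get
$$0\le\sum_{\omega\in T}p_\omega\int_\omega2y\,dA-p_\beta\int_e\langle V,\nu\rangle\,ds .$$
The sum is negative, and the remaining term $-p_\beta\int_e\langle V,\nu\rangle\,ds$ is nonpositive. This contradiction excludes $l=0$. ∎

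**Proposition 6.3.** *No face has positive potential.*

*Proof.* Suppose that one does, and consider the tree containing it. Choose a root of this tree, meeting the axis if possible. Let $\alpha$ be a face of positive potential as far as possible from the root. It misses the axis. Every branch attached to $\alpha$, apart from the one containing the root, misses the axis and has $p\le0$.

Follow $\arg c$ clockwise around $\partial\alpha$. It increases along the outer arcs, by Lemma 5.2(a). By Proposition 6.2, it increases across every inner arc, except possibly one arc $e_0$ that leads toward the root.

By Lemma 5.3, $\alpha$ belongs to the fluid of lower pressure, and its neighbor across $e_0$ has $p\le0$. So the force of $e_0$ is positive, and $\Delta_{e_0}>-2\pi$ by Lemma 5.2(a),(b). The total change of $\arg c$ therefore exceeds $-2\pi$, contrary to Lemma 5.2(c). ∎

**Theorem 6.4.** *In a cluster of revolution with properties (a)–(c) of Proposition 4.4, all forces vanish and every face meets the axis.*

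*Proof.* Apply Lemma 6.1 with $\theta=0$ to the set of all arcs. This is the variation used in [W1]. It gives
$$0\le\sum_\alpha p_\alpha\int_\alpha2y\,dA,$$
where the sum is over the bounded faces that miss the axis. By Proposition 6.3, all potentials vanish. By (5.3), $c$ is constant on each arc.

If some bounded face missed the axis, then so would some face with at most one neighbor in its tree. Such a face has at most two corners. The total change of $\arg c$ around it would then exceed $-2\pi$, which is impossible. ∎

## 7. Proof of the theorem

**Proposition 7.1.** *A minimizer of revolution satisfies $E(R)\ge I(v)$. Equality holds only if it is a standard double bubble.*

*Proof.* By Theorem 6.4, every inner arc joins a junction to the axis. So each disc of Proposition 4.4(b) is a chain of faces arranged along the axis. There is only one disc. Otherwise we could translate the rightmost disc along the axis until it first touched another, contrary to Proposition 4.4(a). The chain has $j\ge2$ faces, since both fluids are present.

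Because the forces vanish, the arc between $\alpha$ and $\beta$ lies in the curve
$$-\langle c_{\alpha\beta},x\rangle=\kappa_\alpha-\kappa_\beta ,$$
with $c_{\alpha\beta}$ constant. By (5.1) and (5.2), the vectors at each junction satisfy (2.2). Hence the three arcs leaving a junction, when continued to the axis, generate a standard double bubble with pressures $\kappa$. In particular, $R$ is standard if $j=2$.

Up to a constant factor, the volume generated by a face is the integral of $y^m\,dt$ over its boundary. So $E-m\kappa\cdot v$ is a sum of integrals over the arcs, each invariant under translation along the axis. Add up the $j-1$ standard double bubbles belonging to the junctions. Every arc of $R$ is then counted once, and for each of the $j-2$ middle faces there is one extra full sphere. Therefore
$$E(R)-m\kappa\cdot v=W+\sum_{\text{middle faces }\alpha}\big(W-W_{i(\alpha)}\big),$$
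where $i(\alpha)$ is the fluid in $\alpha$. By Lemma 2.2,
$$E(R)\ge W+m\kappa\cdot v\ge I(v),$$
and the first inequality is strict if $j>2$. ∎

**Theorem 7.2.** *Let $n\ge3$, and let the tensions satisfy the strict triangle inequalities. Every cluster in $\mathbb H^n$ with volumes $v$ has energy at least $I(v)$. Equality holds only for the standard double bubble, up to isometries and sets of measure zero.*

*Proof.* Suppose some cluster has $E<I(v)$. Lemma 4.2 gives a minimizer with $E<\Phi(v)\le I(v)$. Reflecting $n-1$ times as in Lemma 4.3, we obtain a minimizer of revolution with the same energy and volumes. This contradicts Proposition 7.1, and the inequality is proved.

It follows that every cluster with $E=I(v)$ is a minimizer for $\Phi=I$. We show by downward induction on $j$ that such a cluster is standard if it is symmetric in $j$ mutually orthogonal hyperplanes. For $j=n-1$ this follows from Lemma 4.3(c) and Proposition 7.1.

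Let $j<n-1$, and choose a bisecting hyperplane $P$ orthogonal to the given ones. By Lemma 4.3(a) and the induction hypothesis, both reflected clusters $R^\pm$ are standard. They have the same trace on $P$, because the interfaces of $R$ have no area in $P$. A standard double bubble symmetric in $P$ has the centers of $B_1$ and $B_2$ in $P$, so it is determined by this trace. Hence $R^+=R^-=R$.

The case $j=0$, together with Proposition 2.1, gives the uniqueness assertion. ∎

## References

[C] J. Corneli et al., Double bubbles in $\mathbb S^3$ and $\mathbb H^3$, *J. Geom. Anal.* **17** (2007).

[CF] A. Cotton and D. Freeman, The double bubble problem in spherical space and hyperbolic space, *Int. J. Math. Math. Sci.* **32** (2002).

[DG] D. Depner and H. Garcke, Linearized stability analysis of surface diffusion for hypersurfaces with triple lines, *Hokkaido Math. J.* **42** (2013).

[HS] J. Hass and R. Schlafly, Double bubbles minimize, *Ann. of Math.* **151** (2000), 459–515.

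[Hu] M. Hutchings, The structure of area-minimizing double bubbles, *J. Geom. Anal.* **7** (1997).

[HMRR] M. Hutchings, F. Morgan, M. Ritoré and A. Ros, Proof of the double bubble conjecture, *Ann. of Math.* **155** (2002), 459–489.

[La] G. Lawlor, Double bubbles for immiscible fluids in $\mathbb R^n$, *J. Geom. Anal.* **24** (2014).

[Le] G. P. Leonardi, Infiltrations in immiscible fluids systems, *Proc. Roy. Soc. Edinburgh Sect. A* **131** (2001).

[LWXZ] C. Lu, G. Wang, C. Xia and X. Zhang, Spherical and Euclidean multi-bubble problem: critical case, arXiv:2612.11573.

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge Univ. Press, 2012.

[MN] E. Milman and J. Neeman, The structure of isoperimetric bubbles on $\mathbb R^n$ and $\mathbb S^n$, arXiv:2205.09102.

[MX] E. Milman and B. Xu, Standard bubbles (and other Möbius-flat partitions) on model spaces are stable, arXiv:2504.11185.

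[Mo] F. Morgan, Immiscible fluid clusters in $\mathbb R^2$ and $\mathbb R^3$, *Michigan Math. J.* **45** (1998).

[NPST] M. Novaga, E. Paolini, E. Stepanov and V. M. Tortorelli, Isoperimetric clusters in homogeneous spaces via concentration compactness, *J. Geom. Anal.* **32** (2022).

[R] B. W. Reichardt, Proof of the double bubble conjecture in $\mathbb R^n$, *J. Geom. Anal.* **18** (2008), 172–191.

[W1] Z. Wang, Noncritical multi-bubbles and hyperbolic double bubbles, arXiv:2611.00252.

[W2] Z. Wang, Triple bubbles in the hyperbolic plane, arXiv:2611.01367.

[W3] Z. Wang, Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue, arXiv:2612.10723.

[Wh] B. White, Existence of least-energy configurations of immiscible fluids, *J. Geom. Anal.* **6** (1996).
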